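\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Att}{Att}
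\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Shuffle}{Shuffle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}

\title{Wheel conditions and exact poles for shuffle products\\ of elliptic stable envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the shuffle product formula for elliptic stable envelopes of Nakajima varieties, for every quiver and every generic stability condition. First, we show that the shuffle product is generically an isomorphism between explicit spaces of theta functions, defined by wheel conditions. Second, we determine with multiplicities all the poles of the stable envelopes of framing tori, both off-shell and on-shell. They lie on Kac--Kazhdan divisors indexed by the roots of the quiver. For tori that also act on the edges we obtain an explicit denominator of the same kind.
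\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $X=X(v,w)$ be a Nakajima variety of a quiver $Q$, and let $A$ be a torus preserving its symplectic form. To a chamber $\mathfrak C$ and a component $F\subset X^A$, Aganagic and Okounkov \cite{AO} attach a map $\Stab_{\mathfrak C}(F)$ from the elliptic cohomology of $F$ to that of $X$. It is meromorphic in the K\"ahler parameters $z$ and in the parameter $h$ that scales the symplectic form.

When $A$ is the framing torus, Botta \cite{Bo1} expressed $\Stab_{\mathfrak C}(F)$ as a shuffle product of off-shell stable envelopes of two smaller Nakajima varieties. This extends the formula of Felder, Rim\'anyi and Varchenko \cite{FRV} for $T^*\Gr(v,w)$. Later work explained such formulas as a compatibility between Hall products and the nonabelian stable envelope $\Psi_X$ of \cite{Ok2}, which is a canonical off-shell extension. See \cite{Bo2,BD} in cohomology, \cite{COZZ} for general tori in cohomology and K-theory, and \cite{BR} for the elliptic cohomology of bow varieties.

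The shuffle formula is an identity of meromorphic sections. It does not say which theta functions it produces, nor where its poles are. The first question is answered for $T^*\Gr(v,w)$ in \cite{FRV}. On the second, the general result known to us is that the poles are contained in the resonant locus \cite{AO,Ok1}, which is usually too large. The explicit formulas in finite and affine type $A$ \cite{FRV,Sm,Di,KS} also provide denominators, but these may cancel. We answer both questions for all quivers.

Write $(\beta,\gamma)=\beta\cdot C\gamma$ for the Cartan form, and let $y$ be the shift of $z$ defined in \eqref{eq:y}. Let $\cW_{v,w}(y)$ be the space of symmetric theta functions of the Chern roots that satisfy the wheel conditions of Definition \ref{def:wheel}, for generic parameters.

\begin{thm*}[\ref{thm:shuffle}]
The map $\Psi_X$ identifies the localized elliptic cohomology of $X$ with $\cW_{v,w}(y)$, and turns stable envelopes into shuffle products. For $w=w'+w''$, the shuffle product is an isomorphism
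\[
\bigoplus_{v'+v''=v}\cW_{v',w'}(y)\otimes\cW_{v'',w''}(yh^{w'-Cv'})\longrightarrow\cW_{v,w}(y).
\]
\end{thm*}

Our main result concerns the poles. We state it here for a positive stability condition. Let $A=(\C^\times)^k$ split the framing as $w=w^1+\dots+w^k$, let $\mathfrak C=\{a_1>\dots>a_k\}$, and let $F=\prod_jX(v^j,w^j)$. Put $v^{\le j}=v^1+\dots+v^j$, and similarly for $w$. Write $F'\prec F$ if $F'\neq F$ and $v^{\le j}(F')\ge v^{\le j}(F)$ for all $j$. Set
\[
\rho_j(F)=y^{v^{\le j}}h^{v^{\le j}\cdot w^{\le j}-(v^{\le j},v^{\le j})/2},\qquad
\Pi_{v,w}(y)=\prod_{\alpha,n}\vartheta(y^\alpha h^{-n})\prod_\beta\vartheta\big(y^\beta h^{-(\beta,\beta)/2}\big).
\]
The first product runs over positive real roots $\alpha$ and $n\ge1$ with $X(v-n\alpha,w)\ne\emptyset$. The second runs over positive imaginary roots $\beta$ with $X(v-\beta,w)\neq\emptyset$. A \emph{root divisor} is a component of $\{z^\beta h^c=1\}$, where $\beta$ is a root and $c\in\Z$.

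\begin{thm*}[\ref{thm:off} and \ref{thm:on}]\leavevmode
\begin{enumerate}
\item The polar divisor of the off-shell stable envelope $\Psi_X\circ\Stab_{\mathfrak C}(F)$ is the divisor of
\[
\prod_{j=1}^k\Pi_{v^j,w^j}\big(yh^{w^{\le j-1}-Cv^{\le j-1}}\big).
\]
\item The on-shell stable envelope $\Stab_{\mathfrak C}(F)$ has poles only on root divisors. Its pole order along a root divisor $D$ is the largest $c$ for which there are fixed components $F=F_0\succ F_1\succ\dots\succ F_c$ with $\rho_j(F_i)=\rho_j(F)$ on $D$ for all $i,j$.
\end{enumerate}
\end{thm*}

This covers the whole setting of the main theorem of \cite{Bo1}. For tori that also act on the edges, we prove that all poles lie on root divisors and we bound their orders (Corollary \ref{cor:general}). We do not determine the exact orders for those tori.

The equations of the poles are those of the Kac--Kazhdan determinant \cite{KK}, as the theory of fusion operators suggests \cite{EV}. Our upper bounds refine Okounkov's inductive arguments \cite{Ok1,Ok2}. For the lower bounds we degenerate the stable envelope to a solution of the equation of \cite{ABRR}, and use the theorem of \cite{BD,SV} on the roots of the Maulik--Okounkov Lie algebra.

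Wheel conditions and specialization to strings go back to Feigin and Odesskii \cite{FO}. Proposition \ref{prop:wheel} is a framed elliptic analogue of theorems of Zhao \cite{Zh} and Negu\c t \cite{Ne} on K-theoretic Hall algebras; see \cite{JN,MW} for related divisibility conditions.

\subsection{Organization of the paper}

Section \ref{s2} fixes the notation. In Section \ref{s3} we bound the poles of $\Psi_X$, and in Section \ref{s4} we describe its image. Section \ref{s5} treats the shuffle product, and Section \ref{s6} determines the poles. Section \ref{s7} works out Grassmannians and instanton moduli spaces. The degeneration argument is in the appendix.

\section{Definitions and notation}\label{s2}

\subsection{Nakajima varieties}

Let $Q$ be a finite quiver with vertex set $I$, possibly with loops and multiple edges. Its Cartan form is
\[
(\beta,\gamma)=\beta\cdot C\gamma=2\beta\cdot\gamma-\sum_{e:i\to j}(\beta_i\gamma_j+\beta_j\gamma_i).
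\]
Roots are understood as in \cite{Kac}. A real root $\alpha$ is primitive, has $(\alpha,\alpha)=2$, and $\pm\alpha$ are the only roots on its line. All nonzero lattice points on the line of an imaginary root are roots.

Fix $I$-graded spaces $V,W$ of dimensions $v,w$. Put $G=\prod_i\GL(V_i)$, $\g=\operatorname{Lie}G$, $\omega=w-Cv$, and
\[
R=\bigoplus_{e:i\to j}b_e\Hom(V_i,V_j)\oplus\bigoplus_i\Hom(V_i,W_i),\qquad N=R\oplus h^{-1}R^\vee .
\]
The torus $T$ has coordinates $h$, the edge weights $b_e$ and the weights $a_{i,s}$ of $W_i$. Let $Y\subset N$ be the zero locus of the moment map $\mu:N\to h^{-1}\g^*$.

A point of $N$ is $\theta$-semistable if two conditions hold for invariant subspaces $V'\subset V$. If the maps to $W$ kill $V'$, then $\theta\cdot\dim V'\le0$. If $V'$ contains the image of $W$, then $\theta\cdot\dim V/V'\ge0$. We set $X=X(v,w)=Y^{ss}/G$.

We assume that $\theta\cdot\beta\ne0$ for all $\beta\neq0$ with $|\beta_i|\le v_i$, and that non-proportional vectors $0<\beta\le v$ have distinct slopes $\theta\cdot\beta/\sum_i\beta_i$. Any generic $\theta$ can be perturbed to satisfy this without changing $X$.

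We use the following facts \cite{CB2}, \cite[Theorem 1.3]{BS}, \cite{MN}.
\begin{itemize}
\item The dimension vector of a stable module over the preprojective algebra is a root.
\item Let $Q_w$ be $Q$ with an extra vertex $\infty$ joined to $i$ by $w_i$ edges. Then $X(v,w)\ne\emptyset$ if and only if $(v,1)$ is a root of $Q_w$.
\item $X$ is smooth, connected and projective over its affinization, and $H_T^*(X)$ is even and free.
\end{itemize}

\subsection{Elliptic cohomology}

Let $E=\C^\times/q^\Z$, with odd theta function $\vartheta$. Let $K$ be a product of general linear groups. Equivariant elliptic cohomology \cite{GKV,Ga} assigns to a pair of semialgebraic $K$-spaces a $\Z/2$-graded coherent sheaf $\cE_K(M,M')$ on $E_K$, a product of symmetric powers $E^{(n)}$.

We use homotopy invariance, long exact sequences, induction, localization and the Thom isomorphism. The symbol $\Theta(U)$ denotes both the Thom line bundle of $U$ and its Euler class. We also use the Atiyah--Bott lemma: $\Theta(U)$ is not a zero divisor if a central $\C^\times$ acts trivially on the base and with nonzero weights on $U$.

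Let $\cP(c,\eta)$ be the Poincar\'e bundle, with the automorphy of $\vartheta(c\eta)/\vartheta(c)\vartheta(\eta)$.

\begin{lma}\label{lem:P}
Let $Z\to S$ be proper, let $\mathcal M$ be a coherent sheaf on $Z$, and let $\eta:S\to E$ be a morphism. Then $\vartheta(\eta)$ annihilates all direct images of $\cP(c,\eta)\otimes\mathcal M$ under $E_c\times Z\to S$.
\end{lma}

\begin{proof}
The derived direct image of the Poincar\'e bundle is a skyscraper of length one at the identity. By base change and the projection formula, our complex is locally a tensor product with $[\cO\xrightarrow{\vartheta(\eta)}\cO]$. Multiplication by $\vartheta(\eta)$ is therefore null-homotopic.
\end{proof}

Let $\cB=E_T\times E^I$, with coordinates $z$ on the second factor, and let $p:E_{T\times G}\times E^I\to\cB$ be the projection. Put $\cU=\bigotimes_i\cP(\det V_i,z_i)$ and $\cL=\Theta(R)\otimes\cU$. For an invariant open set $\Omega\subset N$, let $\cF(\Omega)=\cE_{T\times G}(\Omega,\Omega\setminus Y)$. Restriction gives a map
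\[
\res:\ \cS_X:=p_*(\cF(N)\otimes\cL)\longrightarrow\cV_X:=p_*(\cF(N^{ss})\otimes\cL).
\]
By the Thom isomorphism, $\cV_X$ is the elliptic cohomology of $X$ twisted by $\cL_X=\cL\otimes\Theta(-h^{-1}\g)$. Up to a power of $\Theta(h)$, this twist is the bundle $\Theta(T^{1/2}X)\otimes\cU$ of \cite{AO}, for the standard polarization $R-\g$.

A \emph{resonance divisor} $D\subset\cB$ is a component of $\{z^\beta h^c=1\}$ with $\beta\neq0$. Its \emph{direction} is the line through $\beta$. The function $\vartheta(z^\beta h^c)$ vanishes to first order on $D$. The local ring at the generic point of $D$ contains the field $\K=\C(E_T)$, and we denote a uniformizer by $\varpi$. For a meromorphic map $f$, let $\pol_Df$ be the least $m\ge0$ such that $\varpi^mf$ is regular at this point.

\subsection{Shifts of the K\"ahler parameters}

Let $\sigma$ be a cocharacter of $\ker h\times G$. The superscripts $0,>,<$ denote the parts of zero, positive and negative $\sigma$-weight. Let $L\subset P$ be the subgroups with Lie algebras $\g^0\subset\g^{\ge}$, and put
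\[
\nu=N^<-\g^<+h^{-1}\g^>,\qquad\ind=R^>-\g^>.
\]
For a character $\chi$ we have $\Theta(\chi-h^{-1}\chi^{-1})\cong\cP(\chi,h^{-1})\otimes\Theta(h)^{-1}$. Hence, up to a power of $\Theta(h)$,
\begin{equation}\label{eq:shift}
\cL\otimes\Theta(-\nu)\cong\Theta(R^0)\otimes\cU\otimes\cP(\det\ind,h^{-1}).
\end{equation}
This is the bundle $\cL$ of the pair $(N^0,L)$, with K\"ahler parameters shifted by powers of $h$, times a line bundle from $E_T$. We omit the latter when identifying sheaves.

Define
\begin{equation}\label{eq:y}
y_i=z_i\,h^{\,v_i-\sum_{e:j\to i}v_j}.
\end{equation}
Suppose that $\sigma$ acts by strictly decreasing weights on the summands of $V=\bigoplus_{j=1}^kV^j$ and $W=\bigoplus_{j=1}^kW^j$, and trivially on the edges. Zero summands are allowed. Put $\omega^j=w^j-Cv^j$. Then \eqref{eq:shift} is the exterior product of the bundles $\cL$ of the $(v^j,w^j)$, and the $j$-th factor has $y$-parameter $y^{(j-1)}$, where
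\begin{equation}\label{eq:yj}
y^{(j)}=yh^{\omega^1+\dots+\omega^j}.
\end{equation}
It suffices to check this for $k=2$. There the exponents of $\det V_i^1$ and $\det V_i^2$ in $\det\ind$ are $\sum_{e:j\to i}v^2_j-v_i^2$ and $v_i^1-w_i^1-\sum_{e:i\to j}v^1_j$, which gives the claim.

\subsection{Elliptic stable envelopes}\label{ss:stab}

Let $A\subset\ker h$ be a torus, $\mathfrak C$ a chamber and $\sigma\in\mathfrak C$ generic. For a component $F\subset X^A$, let $N_F^<$ be its repelling normal bundle. Let $\cV_F$ be the elliptic cohomology of $F$ twisted by $\cL_X\otimes\Theta(-N_F^<)$. Choose coordinates $c_j$ on $A$. By \eqref{eq:shift}, there are monomials $\rho_j(F)$ in $z,h$ such that
\begin{equation}\label{eq:hom}
\mathcal Hom(\cV_F,\cV_{F'})\cong\bigotimes_j\cP\big(c_j,\rho_j(F')/\rho_j(F)\big)\otimes(\text{a sheaf pulled back from }\cB/E_A).
\end{equation}
The exponent of $z_i$ in $\rho_j(F)$ is the $c_j$-weight of $\det V_i$ on $F$.

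Let $\wt F$ be the $\sigma$-weight on $F$ of the ample bundle $\cO(1)=\bigotimes_i(\det V_i)^{-\theta_i}$. The union of $\Att F$ and all $\Att F'$ with $\wt F'<\wt F$ is closed. The sections of $\cV_X$ supported on it form a sheaf filtered by the corresponding $\cV_{F'}$, with top quotient $\cV_F$.

The stable envelope $\Stab(F)=\Stab_{\mathfrak C}(F)$ of \cite{AO,Ok1} splits the projection to $\cV_F$. It is holomorphic along $E_A$ and meromorphic on $\cB/E_A$. By \eqref{eq:hom} and Lemma \ref{lem:P}, it is the only such splitting.

By a \emph{framing torus} we mean $A=(\C^\times)^k$ scaling the summands of $W=\bigoplus_{j=1}^kW^j$. We number them so that $\mathfrak C=\{a_1>\dots>a_k\}$. The fixed components are the nonempty products $F=\prod_jX(v^j,w^j)$ with $\sum_jv^j=v$.

Let $c_j$ scale $W^1\oplus\dots\oplus W^j$. Then \eqref{eq:shift} gives the monomial $z^{v^{\le j}}h^{-\operatorname{rk}\ind}$, where $\ind$ is taken for this cocharacter. After dropping the factor $h^{-v\cdot w^{\le j}}$, which does not depend on $F$, this is the monomial $\rho_j(F)$ of the introduction. Thus
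\begin{equation}\label{eq:rho}
\rho_j(F')/\rho_j(F)=(y^{(j)})^{\beta_j}h^{-(\beta_j,\beta_j)/2},\qquad\beta_j=v^{\le j}(F')-v^{\le j}(F),
\end{equation}
where $y^{(j)}$ is computed for $F$.

From now on, $F'\prec F$ means that $F'\ne F$ and $\theta\cdot\beta_j\ge0$ for all $j$. Since $\sigma\in\mathfrak C$ is arbitrary, the union of the attracting sets over a lower set for $\prec$ is closed. If $\theta>0$ and all $\beta_j$ lie on the line of a root, this agrees with the order used in the introduction.

\section{Harder--Narasimhan strata}\label{s3}

In this section $T$ may be replaced by any torus mapping to it on which $h$ is a primitive character. For $0<\beta\le v$ put
\[
\eta_\beta=\begin{cases}y^\beta h^{-(\beta,\beta)/2}&\text{if }\theta\cdot\beta>0,\\ (yh^\omega)^\beta h^{(\beta,\beta)/2}&\text{if }\theta\cdot\beta<0.\end{cases}
\]
For a real root $\alpha$, the monomial $\eta_{n\alpha}$ is the $n$-th power of a monomial $\eta_{\alpha,n}$. Define
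\[
\Pi_{v,w}(y)=\prod_{\substack{\alpha>0\text{ real},\ n\ge1\\X(v-n\alpha,w)\ne\emptyset}}\vartheta(\eta_{\alpha,n})\prod_{\substack{\beta>0\text{ imaginary}\\X(v-\beta,w)\ne\emptyset}}\vartheta(\eta_\beta),
\]
and let $m_D(v,w)$ be its order of vanishing along $D$. This is zero unless $D$ is a root divisor, and in that case
\begin{equation}\label{eq:m}
m_D(v,w)=\#\{\beta>0:\ X(v-\beta,w)\ne\emptyset,\ \eta_\beta=1\text{ on }D\}.
\end{equation}

Every point of $N$ has a unique Harder--Narasimhan filtration. One of its factors carries the framing and is $\theta$-stable; we give it slope zero. The other factors are unframed and slope semistable, and the slopes strictly decrease.

The types of these filtrations stratify $N$. A stratum has the form $\Sigma=G\times_P(U\times N^>)$. Here $\sigma$ is a cocharacter of $G$ splitting the filtration, and $U\subset N^0$ is the product of the semistable loci of the factors. The strata can be removed one at a time, each being closed in what remains. Let $\cF^0$ denote the analogue of $\cF$ for $(N^0,L)$.

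\begin{lma}\label{lem:stratum}
If $\Sigma$ is closed in $\Omega$, there is an exact sequence on $E_{T\times G}$
\[
0\to\cF^0(U)\otimes\Theta(-\nu)\to\cF(\Omega)\to\cF(\Omega\setminus\Sigma)\to0,
\]
where the first term is pushed forward from $E_{T\times L}$.
\end{lma}

\begin{proof}
The normal bundle of $\Sigma$ has class $N^<-\g^<$. By the Thom isomorphism and induction, it remains to compute the $T\times L$-equivariant cohomology of $U\times N^>$ with supports in $Y$.

On this space $\mu=\mu^0+\mu^>$. At a point of $U$, the differential of $\mu^>$ is dual to the action map $\g^<\to N^<$. That map is injective, because a factor has no nonzero homomorphisms to a factor of smaller slope. Contracting by $\sigma$, we see that $\mu^>$ is a submersion on $U\times N^>$.

Hence $\{\mu^>=0\}$ is smooth, with normal bundle $h^{-1}\g^>$. It retracts onto $U$, and the retraction preserves $\mu^0$. This identifies the first term with the cohomology of $\Omega$ with supports in $\Sigma\cap Y$.

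The first map, followed by restriction to $U$, is multiplication by the Euler class of a bundle with nonzero $\sigma$-weights. It is injective by the Atiyah--Bott lemma, so the long exact sequence breaks into short ones.
\end{proof}

The generic invertibility of $\res$ is Okounkov's theorem \cite{Ok2}. We follow his argument and keep track of the poles.

\begin{propn}\label{prop:upper}
The map $\res$ is an isomorphism outside finitely many divisors $\{z^\beta h^c=1\}$ with $\beta>0$. Its inverse $\Psi_X$ satisfies $\pol_D\Psi_X\le m_D(v,w)$.
\end{propn}

\begin{proof}
By Lemma \ref{lem:stratum}, the kernel of the surjection $\cF(N)\otimes\cL\to\cF(N^{ss})\otimes\cL$ is filtered by the sheaves $\cF_\Sigma=\cF^0(U)\otimes\Theta(-\nu)\otimes\cL$ of the unstable strata.

\textbf{Step 1.} Take an unframed factor of $\Sigma$, of dimension $\beta$, and let $y'$ be its parameter \eqref{eq:yj}. The scalars $\C^\times$ of this factor act trivially on $N^0$. Pull $\cF_\Sigma$ back to the maximal torus; in characteristic zero, $\cF_\Sigma$ is a direct summand of the direct image of this pullback. After splitting off $\C^\times$, the pullback has the form in Lemma \ref{lem:P}, with
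\[
\eta=(y')^\beta h^{-(\beta,\beta)/2}.
\]
So $\vartheta(\eta)$ annihilates all $R^ip_*\cF_\Sigma$. This proves the first assertion.

Now localize at the generic point of $D$, and suppose that $Rp_*\cF_\Sigma\neq0$. Then the dimensions of all unframed factors lie in the direction of $D$. They have the same slope, so there is only one, say $\beta$.

If $\theta\cdot\beta>0$, this factor comes first and $y'=y$. Otherwise it comes last and $y'=yh^{\omega+C\beta}$. In both cases $\eta=\eta_\beta$. Thus $\eta_\beta=1$ on $D$, the variety $X(v-\beta,w)$ is nonempty, and $\varpi$ annihilates $R^1p_*\cF_\Sigma$.

It follows that $\varpi^m$ annihilates the cokernel of $\res$, where $m$ is the number of such strata. By \eqref{eq:m}, this proves the bound for root divisors.

\textbf{Step 2.} It remains to show that $Rp_*\cF_\Sigma\ne0$ forces $D$ to be a root divisor. There is a semistable preprojective module of dimension $\beta$. The dimensions of its stable factors are roots proportional to $\beta$. If these are imaginary, then $\beta$ is a root and we are done.

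Otherwise $\beta=n\alpha$ with $\alpha$ real. By \cite[Lemma 1]{CB1},
\[
\dim\Ext^1(M,M')=\dim\Hom(M,M')+\dim\Hom(M',M)-(\dim M,\dim M').
\]
So there is just one stable module $M$ of dimension $\alpha$, and it has no self-extensions. The semistable modules of dimension $\beta$ therefore form the single orbit of $M\otimes\C^n$, whose stabilizer is isomorphic to $T\times\GL_n$.

For this factor, $R$ restricts to $R_\alpha\otimes\mathfrak{gl}_n$, and the normal space of the orbit is $(N_\alpha-\g_\alpha+1)\otimes\mathfrak{gl}_n$. The two coefficients of $\mathfrak{gl}_n$ have equal rank, since $\dim R_\alpha=\dim\g_\alpha-1$. Moreover $\Theta(\chi\otimes\mathfrak{gl}_n)\cong\Theta(\mathfrak{gl}_n)\otimes\Theta(\chi)^{n^2}$ for any character $\chi$ of $T$. The two Thom bundles therefore cancel along $E^{(n)}$.

Hence $\cF_\Sigma$ is pulled back, along the projective bundle $\det:E^{(n)}\to E$, from a sheaf as in Lemma \ref{lem:P} with $\eta=z^\alpha h^c$ for some integer $c$. So $D=\{z^\alpha h^c=1\}$ is a root divisor.
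\end{proof}

\begin{lma}\label{lem:wall}
Let $\alpha>0$ span the direction of $D$, with $\alpha\le v$. Then $\pol_D\Psi_X$ depends on $\theta$ only through the sign of $\theta\cdot\alpha$.
\end{lma}

\begin{proof}
The semistable locus changes only across hyperplanes $\gamma^\perp$ with $0<\gamma\le v$. So it suffices to compare $\theta_+$ and $\theta_-$ close to a general point $\theta_0$ of one such hyperplane, with $\gamma$ not proportional to $\alpha$.

The $\theta_0$-semistable locus $\Omega$ is the union of those $\theta_\pm$-strata whose unframed factors have dimension proportional to $\gamma$. By Step 1 above, both restrictions $p_*(\cF(\Omega)\otimes\cL)\to\cV_{X_\pm}$ are isomorphisms at the generic point of $D$. The two maps $\res$ therefore differ by an isomorphism there.
\end{proof}

\section{Wheel conditions}\label{s4}

In this section we work over the generic point of $E_T$. Let $x_{i,r}$ be the Chern roots of $V_i$.

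\begin{defn}\label{def:wheel}
A function $f$, symmetric in the $x_{i,r}$ for each $i$, satisfies the \emph{wheel conditions} if it vanishes whenever $x_{i,2}=hx_{i,1}$ and one of the following holds:
\[
x_{j,r}=b_e^{-1}x_{i,1}\ \ (e:i\to j),\qquad x_{j,r}=b_ex_{i,2}\ \ (e:j\to i),\qquad x_{i,1}=a_{i,s}.
\]
Here $x_{j,r}$ is any variable other than $x_{i,1},x_{i,2}$. We let $\cW_{v,w}(y)$ be the space of sections of $\cL$ on the generic fiber of $p$ that satisfy these conditions.
\end{defn}

Let $\xi\in h\g$ be nilpotent of Jordan type $\lambda$, a multipartition of $v$. The reductive part $K_\xi$ of its stabilizer in $T\times G$ is the product of $T$ with general linear groups. On a Jordan block with $\xi e_r=e_{r-1}$, the weights of $e_1,\dots,e_l$ form a \emph{string} $u,uh,\dots,uh^{l-1}$. Restriction to $E_{K_\xi}$ is thus the specialization $f\mapsto f|_\lambda$ of the variables to strings of lengths $\lambda$. Put $R_\xi=R/\ker(\xi|_R)$.

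\begin{lma}\label{lem:strings}
A function $f$ satisfies the wheel conditions if and only if $\Theta(R_\xi)$ divides $f|_\lambda$ for every $\lambda$.
\end{lma}

\begin{proof}
Let $B,B'$ be blocks of lengths $l,l'$. The maps $B\to B'$ commuting with $\xi$ have a basis given by $e_l\mapsto e'_r$ for $r\le\min(l,l')$. So the quotient of $\Hom(B,B')$ by these maps has the weights of $\Hom(\xi B,B')$ if $l\ge l'$. It has the weights of $\Hom(B,B'/\ker\xi)$ if $l'\ge l$. The framing contributes $\Hom(\xi B,W_i)$. Loops with $B=B'$ contribute weights $b_eh^c$, whose theta functions are units. When $\xi$ has rank one, divisibility is therefore exactly Definition \ref{def:wheel}.

Conversely, let $f$ satisfy the wheel conditions. Specialize only the variables of a longest block $B$, at a vertex $i$. Apply the conditions to each consecutive pair of its string. The result is divisible by
\[
\prod_{r=1}^{l-1}\Big[\prod_s\vartheta\Big(\frac{a_{i,s}}{uh^{r-1}}\Big)\prod_{e:i\to j}\prod_x\vartheta\Big(\frac{b_ex}{uh^{r-1}}\Big)\prod_{e:j\to i}\prod_x\vartheta\Big(\frac{b_euh^r}{x}\Big)\Big],
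\]
because these factors define distinct prime divisors. Here $x$ runs over the unspecialized variables at $j$.

None of these factors vanishes identically on a wheel in the unspecialized variables. So the quotient satisfies the wheel conditions in those variables, and we can repeat with the next longest block. By the first paragraph, the factors extracted in this way multiply to $\Theta(R_\xi)$, up to a unit.
\end{proof}

\begin{propn}\label{prop:wheel}
Over the generic point of $E_T$, forgetting supports identifies $\cF(N)$ with the ideal of functions on $E_{T\times G}$ that satisfy the wheel conditions.
\end{propn}

\begin{proof}
Let $M=\{(x,\xi)\in N\times h\g:\operatorname{Re}\langle\mu(x),\xi\rangle>0\}$. It projects onto $N\setminus Y$ with convex fibers, so $\cF(N)=\cE_{T\times G}(N\times h\g,M)$. This is dimensional reduction, as used in \cite{Ok2}.

Number the nilpotent orbits $O_1,\dots,O_r$ so that each $\g_n=h\g\setminus(O_1\cup\dots\cup O_n)$ is open. Put
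\[
\cF_n=\cE_{T\times G}\big(N\times\g_n,\,M\cap(N\times\g_n)\big),\qquad\cG_n=\cE_{T\times G}(\g_n).
\]
There are forgetful maps $\cF_n\to\cG_n$, and we must study the one with $n=0$. A point of $h\g$ is nilpotent if it is fixed by a subgroup on which $h$ has infinite order. Hence $\cF_r=\cG_r=0$ by localization.

Let $\xi\in O_n$ have type $\lambda$, and let $\mathfrak n_\xi$ be the normal space to $O_n$. Up to sign, $\langle\mu,\xi\rangle$ is the function $\langle x^*,\xi x\rangle$ of $(x,x^*)\in R\oplus h^{-1}R^\vee$. So the fiber of $M$ over $\xi$ projects onto $R_\xi\setminus0$ with convex fibers. The Gysin sequences of $N\times O_n$ and of $O_n$ now read
\[
\begin{array}{ccccccccc}
0&\to&\Theta(-\mathfrak n_\xi-R_\xi)&\to&\cF_{n-1}&\to&\cF_n&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\Theta(-\mathfrak n_\xi)&\to&\cG_{n-1}&\to&\cG_n&\to&0.
\end{array}
\]
The left terms are line bundles on $E_{K_\xi}$, and the left vertical map is multiplication by $\Theta(R_\xi)$. The rows are short exact because all terms are even, by descending induction on $n$.

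Every weight of $R_\xi$ involves an edge or framing parameter, so $\Theta(R_\xi)\ne0$. Thus $\cF_0\to\cG_0$ is injective. Restricting to $N\times\{\xi\}$ shows that $\Theta(R_\xi)$ divides $f|_\lambda$ for every $f$ in its image. By Lemma \ref{lem:strings}, the image satisfies the wheel conditions.

The weights of $\mathfrak n_\xi$ are nontrivial, because a cocharacter of $K_\xi$ contracts the Slodowy slice. They involve no edge or framing parameters. Hence $\Theta(\mathfrak n_\xi)$ is nonzero and coprime to $\Theta(R_\xi)$.

Let a local section $f$ satisfy the wheel conditions and vanish in $\cG_n$; for $n=r$ the vanishing is automatic. Its image in $\cG_{n-1}$ comes from a section $g$ of $\Theta(-\mathfrak n_\xi)$, and $f|_\lambda=\Theta(\mathfrak n_\xi)g$. By Lemma \ref{lem:strings} and coprimality, $\Theta(R_\xi)$ divides $g$. So we can subtract from $f$ an element of the image of $\cF_0$ to make it vanish in $\cG_{n-1}$. Repeating this down to $n=0$ shows that $f$ lies in the image.
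\end{proof}

In particular, at the generic point of a resonance divisor, a section of $\cS_X$ is divisible by $\varpi$ if and only if the corresponding theta function is. Pole orders can therefore be computed on theta functions.

\section{Shuffle product of stable envelopes}\label{s5}

Let $A\subset\ker h$ be any torus and $F\subset X^A$ a component. Lift a generic $\sigma\in\mathfrak C$ to $A\times G$ by the compensating map $A\to G$ of $F$. Then $F$ is the symplectic reduction of $N^0$ by $L$. It is a Nakajima variety of the covering quiver $Q^A$, with vertex set $I\times\operatorname{Char}(A)$ \cite[\S2.3]{MO}.

Its K\"ahler parameters are given by \eqref{eq:shift} and have the form $z_{i,\chi}=z_ih^{c(i,\chi)}$. This locus lies in none of the divisors of Proposition \ref{prop:upper}, so $\Psi_F:\cV_F\to\cS_F$ is defined on it.

Define a holomorphic map $\Sh:\cS_F\to\cS_X$ in three steps. Pull a class back along $N^\ge\to N^0$. Multiply it by the pullback under $\mu^>$ of the Thom class of $h^{-1}\g^>$, which gives a class supported on $Y\cap N^\ge$. Then push forward along the proper map $G\times_PN^\ge\to N$. On theta functions, localization on $G/P$ gives
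\begin{equation}\label{eq:sh}
\Sh(f)=\Shuffle\left\{f\,\frac{\Theta(N^<)\,\Theta(h^{-1}\g^>)}{\Theta(\g^<)}\right\},
\end{equation}
where $\Shuffle$ sums over the cosets of the Weyl group of $L$ in that of $G$.

Dividing the input by $\Theta(h^{-1}\g^0)$ and the output by $\Theta(h^{-1}\g)$ changes the kernel to $\Theta(N^<)/\Theta(\g^<)\Theta(h^{-1}\g^<)$, which is the kernel in \cite{Bo1}. For a framing torus with $k=2$ we write $f*g=\Sh(f\otimes g)$. For larger $k$, the map $\Sh$ is the iterated product.

\begin{thm}\label{thm:shuffle}\leavevmode
\begin{enumerate}
\item At the generic point of $\cB$, the map $\Psi_X$ is an isomorphism from $\cV_X$ onto $\cW_{v,w}(y)$. In particular $\dim\cW_{v,w}(y)=\dim H^*(X)$.
\item For every $A$, $\mathfrak C$ and $F$ we have $\Psi_X\circ\Stab_{\mathfrak C}(F)=\Sh\circ\Psi_F$.
\item For $w=w'+w''$, the product $*$ is an isomorphism
\[
\bigoplus_{v'+v''=v}\cW_{v',w'}(y)\otimes\cW_{v'',w''}(yh^{w'-Cv'})\longrightarrow\cW_{v,w}(y).
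\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) combines Propositions \ref{prop:upper} and \ref{prop:wheel}.

Part (2) is the elliptic form of the Hall compatibility of \cite{Bo2,BR,COZZ}. We check that $\res\circ\Sh\circ\Psi_F$ is a splitting as in Section \ref{ss:stab}. It is holomorphic along $E_A$ by Proposition \ref{prop:upper}.

Its support consists of classes of stable points $x\in Y\cap N^\ge$. Let $x_0=\lim_{t\to0}\sigma(t)x\in N^0$. Since $X$ is proper over the affine quotient, $[x]$ lies in some $\Att F'$. Choose an $A$-homogeneous semi-invariant $s$, defining a section of $\cO(m)$ with $m>0$, that does not vanish at the limit of $[x]$. Then $s(x)\ne0$ and
\[
s(\sigma(t)x)=t^{m(\wt F-\wt F')}s(x).
\]
So $\wt F'\le\wt F$. If equality holds, then $x_0$ is stable and $F'=F$.

Where $x_0$ is stable, $\mu^>$ is a submersion. The quotient by $P$ of this part of $Y\cap N^\ge$ maps isomorphically to $\Att F$: both are smooth and contracted to $F$, and the map is an isomorphism on tangent spaces along $F$. Thus, away from the lower attracting sets, our map is pullback to $\Att F$ followed by pushforward. This proves (2).

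The sum of the maps $\Stab(F)$ is generically invertible, since its restriction to $X^A$ is triangular with invertible diagonal. So (3) follows from (1) and (2).
\end{proof}

\begin{cor}\label{cor:general}
Let $\Pi_F$ be the product $\Pi$ of $F$ as a Nakajima variety of $Q^A$, evaluated at $z_{i,\chi}=z_ih^{c(i,\chi)}$. For every $A$ and $\mathfrak C$, the polar divisors of $\Stab_{\mathfrak C}(F)$ and $\Psi_X\circ\Stab_{\mathfrak C}(F)$ are bounded by the divisor of $\Pi_F$. All their components are root divisors.
\end{cor}

\begin{proof}
By Theorem \ref{thm:shuffle}(2) and Proposition \ref{prop:upper}, only resonance divisors can be poles, so we may work over $\K$.

First keep the $z_{i,\chi}$ independent. The sheaf $\cS_F$ is a proper direct image of a sheaf that is flat over the base. It is thus locally the kernel of a map of vector bundles, and so it is reflexive. The map $\Pi_F\Psi_F$ is regular in codimension one, hence everywhere. Now specialize the $z_{i,\chi}$ and apply Theorem \ref{thm:shuffle}(2).

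An indecomposable representation of $Q^A$ remains indecomposable over $Q$, because the grading group is free abelian \cite{GG}. By Kac's theorem, roots of $Q^A$ therefore map to roots of $Q$.
\end{proof}

The next lemma holds for all values of $z$, including resonant ones.

\begin{lma}\label{lem:domain}
Let $f,g$ be nonzero symmetric theta functions over an extension of $\K$. Then $f*g\ne0$.
\end{lma}

\begin{proof}
Write multipartitions as vectors, by padding with zeros and concatenating over $I$, and order them lexicographically. Let $\lambda$ and $\kappa$ be the largest ones with $f|_\lambda\ne0$ and $g|_\kappa\neq0$. We evaluate $(f*g)|_{\lambda+\kappa}$. No denominator in \eqref{eq:sh} vanishes there.

The kernel contains $\vartheta(x'/hx'')$ for all variables $x'$ of $f$ and $x''$ of $g$ at the same vertex. So a nonzero term gives an initial segment of each string to $f$, and the rest to $g$. Let $k$ and $l$ be the vectors of lengths of these segments. Their decreasing rearrangements are at most $\lambda$ and $\kappa$, hence so are $k$ and $l$. Since $k+l=\lambda+\kappa$, we get $k=\lambda$ and $l=\kappa$.

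The one remaining term is the product of $f|_\lambda$, a translate of $g|_\kappa$, and the kernel. The kernel is nonzero because the equivariant parameters are generic. The space of strings is irreducible, so the product is nonzero.
\end{proof}

\section{Poles of stable envelopes}\label{s6}

\subsection{The Maulik--Okounkov Lie algebra}

Suppose that all $\theta_i$ have the same sign; transposition exchanges the two signs. Let $H(v,w)$ be the localized equivariant cohomology of $X(v,w)$, and let $H(w)=\bigoplus_vH(v,w)$. By \cite[\S\S4.8, 5.3]{MO}, a graded Lie algebra $\fl$ acts on all the $H(w)$, with the following properties.
\begin{itemize}
\item $\fl_\beta$ maps $H(v,w)$ to $H(v+\beta,w)$, and $H(w'+w'')\cong H(w')\otimes H(w'')$ as $\fl$-modules.
\item For $\beta\ne0$ there is a perfect pairing between $\fl_{-\beta}$ and $\fl_\beta$. For $e\in\fl_{-\beta}$ and $f\in\fl_\beta$, the bracket $[e,f]$ acts on $H(v,w)$ by $\langle e,f\rangle\,\beta\cdot(w-Cv)$.
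\item The component $\mathbf r_\beta\in\fl_\beta\otimes\fl_{-\beta}$ of the classical $r$-matrix is, up to sign, the canonical tensor of this pairing.
\end{itemize}
By \cite[Theorem A]{BD}, proved independently in \cite{SV}, $\dim\fl_\beta$ is the value at $1$ of the Kac polynomial of $\beta>0$. We use only that $\fl_\beta\neq0$ when $\beta$ is a root.

\begin{lma}\label{lem:string}
Let $\gamma$ be a positive root and $\mathcal N=\{u\in v+\Z\gamma:X(u,w)\ne\emptyset\}$. Call $\gamma\cdot(w-Cu)$ the \emph{$\gamma$-weight} of $u$.
\begin{enumerate}
\item If $\gamma$ is real and $\mathcal N\neq\emptyset$, the $\gamma$-weights of $\mathcal N$ are $-M,-M+2,\dots,M$ for some $M$.
\item If $\gamma$ is imaginary, they are nonnegative. They are positive if $|\mathcal N|\ge2$.
\item If $0\ne e\in\fl_{-\gamma}$, $n\ge1$ and $u,u-n\gamma\in\mathcal N$, then $e^n:H(u,w)\to H(u-n\gamma,w)$ is nonzero.
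\end{enumerate}
Parts (1) and (2) hold for every generic $\theta$, since $\mathcal N$ does not depend on it.
\end{lma}

\begin{proof}
Choose $f\in\fl_\gamma$ with $\langle e,f\rangle=1$. If $\gamma$ is real, then $\mathcal N$ is finite, because $\dim X(u,w)=2u\cdot w-(u,u)$ must be nonnegative. So $\bigoplus_{u\in\mathcal N}H(u,w)$ is a finite-dimensional $\mathfrak{sl}_2$-module. This gives (1) and (3).

Let $\gamma$ be imaginary. The $\gamma$-weight of $u$ is $-(\gamma,(u,1))$, computed in $Q_w$. The Weyl group of $Q$ preserves the roots of $Q_w$, so for (2) we may assume that $\gamma$ lies in the fundamental region. Then $\gamma$ pairs nonpositively with every vertex of $Q_w$. It pairs negatively with the vertices outside its support and adjacent to it. Hence the weight is nonnegative.

If the weight is zero, the support of $(u,1)$ contains no such adjacent vertex. This support is connected and contains $\infty$, so it neither meets nor touches the support of $\gamma$. Then no $(u+n\gamma,1)$ with $n\ne0$ is a root. This proves (2).

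Finally let $|\mathcal N|\geq 2$ and $u\in\mathcal N$. On $H(u,w)$, the operator $ef-fe$ is a positive integer. The nonzero eigenvalues of $fe$ there are eigenvalues of $ef$ on $H(u-\gamma,w)$. By induction, all eigenvalues of $ef$ are positive. So $e:H(u+\gamma,w)\to H(u,w)$ is surjective, which gives (3).
\end{proof}

Now take a framing torus with $k=2$, a component $F$ and a point $y_0\in E^I$. For $F'\preceq F$ write $\rho_1(F')/\rho_1(F)=y^\beta h^c$. Call $F'$ \emph{special} if $y_0^\beta=1$, and put $\ell_{F'}(\zeta)=\beta\cdot\zeta+c$ for $\zeta\in\C^I$.

\begin{propn}\label{prop:abrr}
There are operators $J_{F'}(\zeta):H(F)\to H(F')$, indexed by the special components and rational in $\zeta$, such that $J_F=1$ and
\begin{equation}\label{eq:abrr}
\ell_{F'}J_{F'}=\sum_{\substack{F''\text{ special}\\F'\prec F''\preceq F}}r_{F'F''}J_{F''}.
\end{equation}
Here $r_{F'F''}$ is, up to sign, the corresponding matrix element of $\mathbf r$. Let $F'\neq F$ be special, and let $D$ be the component of $\{\rho_1(F')=\rho_1(F)\}$ through $(1,y_0)\in\cB$. Then $\pol_D\Stab(F)$ is at least the order of the pole of $J_{F'}$ along $\{\ell_{F'}=0\}$.
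\end{propn}

The proof is in the appendix.

\subsection{Off-shell poles}

\begin{thm}\label{thm:off}
For every generic $\theta$ and nonempty $X$, the polar divisor of $\Psi_X$ is the divisor of $\Pi_{v,w}(y)$. For a framing torus and $F=\prod_jX(v^j,w^j)$, the polar divisor of $\Psi_X\circ\Stab(F)$ is the divisor of $\prod_j\Pi_{v^j,w^j}(y^{(j-1)})$.
\end{thm}

\begin{proof}
Let $m=m_D(v,w)>0$. By Proposition \ref{prop:upper}, we must show that $\pol_D\Psi_X\ge m$. By Lemma \ref{lem:wall}, we may assume that all $\theta_i$ have the same sign. We take them positive. In the negative case the auxiliary factor below goes on the right, and $\eta_\beta$ is replaced by $\eta_\beta^{-1}$.

Choose a point $(1,y_0)\in D$. The vectors $\beta$ in the direction of $D$ with $y_0^\beta=1$ form a lattice $\Z\gamma$, with $\gamma>0$. For very general $y_0$, no other $\beta$ satisfies $y_0^\beta=1$. Since $D$ is a root divisor, $\gamma$ is a root. All vectors counted in \eqref{eq:m} are multiples of $\gamma$; let $n\gamma$ be the largest.

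Put $\mathbf 1=(1,\dots,1)$ and $w^0=n\mathbf 1$. Consider $X(v,w^0+w)$ with parameter $yh^{-w^0}$, and its fixed components
\[
F_\beta=X(\beta,w^0)\times X(v-\beta,w).
\]
By \eqref{eq:rho}, $\rho_1(F_\beta)/\rho_1(F_0)=\eta_\beta$. By Theorem \ref{thm:shuffle}, $\Stab(F_0)=\res\circ(1*\Psi_X)$. Hence $\pol_D\Psi_X\ge\pol_D\Stab(F_0)$.

The special components are the $F_{j\gamma}$; write $\ell_j$ for their linear forms. Solving \eqref{eq:abrr} gives
\[
J_{F_{n\gamma}}=\sum_{0<j_1<\dots<j_s=n}\pm\frac{\mathbf r_{(j_s-j_{s-1})\gamma}\cdots\mathbf r_{(j_2-j_1)\gamma}\,\mathbf r_{j_1\gamma}}{\ell_{j_1}\cdots\ell_{j_s}}.
\]

Choose $0\neq e\in\fl_{-\gamma}$ and identify $H(w^0)$ with $H(\mathbf 1)^{\otimes n}$. Define a functional $\chi$ on $H(n\gamma,w^0)$ by projecting to $H(\gamma,\mathbf 1)^{\otimes n}$ and applying $e^{\otimes n}$. Take $f_1,\dots,f_s$ in root spaces $\fl_{j\gamma}$ with $j>0$, of total degree $n\gamma$, and apply their product to $1\in H(0,w^0)$. Then $\chi$ vanishes on the result unless every $f_i$ lies in $\fl_\gamma$. In that case its value is $n!\,(\gamma\cdot\mathbf 1)^n\prod_i\langle e,f_i\rangle$.

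So only one term of the sum survives:
\[
(\chi\otimes1)J_{F_{n\gamma}}=\pm\frac{n!\,(\gamma\cdot\mathbf 1)^n}{\ell_1\cdots\ell_n}\,e^n .
\]
This is nonzero on $H(v,w)$ by Lemma \ref{lem:string}(3). The form $\ell_j$ is proportional to $\ell_n$ whenever $\eta_{j\gamma}=1$ on $D$, which happens for at least $m$ values of $j\le n$. Proposition \ref{prop:abrr} now gives $\pol_D\Stab(F_0)\ge m$.

For the second statement, let $\Psi_j$ be the map $\Psi$ of the $j$-th factor, with pole order $m_j$ along $D$. Then $\varpi^{m_j}\Psi_j$ is nonzero on $D$. This holds also when $m_j=0$, because $\res\circ\Psi_j=1$. By Lemma \ref{lem:domain}, the shuffle product of these maps is nonzero on $D$. By Theorem \ref{thm:shuffle}(2), the pole order of $\Psi_X\circ\Stab(F)$ is therefore $\sum_jm_j$.
\end{proof}

\subsection{On-shell poles}

Fix a framing torus, a component $F$ and a resonance divisor $D$. Call $F'\preceq F$ \emph{resonant} if $\rho_j(F')=\rho_j(F)$ on $D$ for all $j$. Let $c_D(F)$ be the largest length $c$ of a chain $F=F_0\succ\dots\succ F_c$ of resonant components.

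\begin{thm}\label{thm:on}
For every generic $\theta$, the polar divisor of $\Stab_{\mathfrak C}(F)$ is
\[
\sum_{D\text{ root divisor}}c_D(F)\,D .
\]
\end{thm}

\begin{proof}
By Corollary \ref{cor:general}, only root divisors occur. Fix one, and write $c=c_D(F)$.

\textbf{Step 1: the upper bound.} Work over the local ring of $\cB/E_A$ at the generic point of the image of $D$. Let $\cV^{\preceq F}\subset\cV_X$ consist of the sections supported on $\bigcup_{F'\preceq F}\Att F'$. By uniqueness of the splitting, $\pol_D\Stab(F)\le m$ if and only if $\varpi^m\mathrm{id}_{\cV_F}$ lifts to a map $\cV_F\to\cV^{\preceq F}$.

Let $F'\prec F$. By \eqref{eq:hom} and Lemma \ref{lem:P}, $\Ext^1(\cV_F,\cV_{F'})$ vanishes if $F'$ is not resonant, and is annihilated by $\varpi$ if it is.

Define the \emph{height} of $F'$ as the largest number of resonant members, other than $F$, in a chain from $F$ to $F'$. We lift across the components in order of height. The resonant components of height $m$ are pairwise incomparable, and everything above them has smaller height. They contribute a direct sum of sheaves $\cV_{F'}$, so a single factor $\varpi$ suffices to lift across all of them. The other components of height $m$ give no obstruction. Hence $\pol_D\Stab(F)\le c$.

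\textbf{Step 2: preparation for the lower bound.} We may assume $c>0$. Let $m_j$ be as in the previous proof, and let $m_X=\pol_D\Psi_X$. Theorem \ref{thm:off} gives
\begin{equation}\label{eq:lower}
\pol_D\Stab(F)\ge m_1+\dots+m_k-m_X .
\end{equation}

Let $\alpha$ be the primitive positive root in the direction of $D$. We assume $\theta\cdot\alpha>0$. The other case is identical after reading the factors from right to left, inverting the $y^{(j)}$ and changing the signs of the $\beta_j$.

Define rational numbers $s_0,\dots,s_k$ by requiring that $(y^{(j)})^\alpha=h^{s_j}$ on $D$, after raising both sides to a suitable power. The $\alpha$-weight of the $j$-th factor of $F$ is $s_j-s_{j-1}$.

For a resonant $F'$, formula \eqref{eq:rho} shows that $\beta_j=n_j\alpha$, with $n_j\ge0$ and $n_0=n_k=0$. The corresponding numbers for $F'$ are $s'_j=s_j-n_j(\alpha,\alpha)$. Moreover
\begin{equation}\label{eq:reflect}
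n_j>0\quad\Longrightarrow\quad s_j=n_j(\alpha,\alpha)/2\ \text{ and }\ s_j'=-s_j .
\end{equation}

\textbf{Step 3: real roots.} Here the $s_j$ are integers. A resonant $F'$ is determined by the set $S=\{j:n_j>0\}$, which is contained in $\{j:s_j>0\}$. By \eqref{eq:m}, all $m_j$ and $m_X$ are at most one, and $\sum_jm_j=|M|$, where
\[
M=\{0\le j<k:\ s_j>0,\ X(v^{j+1}-s_j\alpha,w^{j+1})\ne\emptyset\}.
\]

Suppose that $j<k$, $s_j>0$ and $j\notin M$. The string of $\alpha$-weights of the $(j+1)$-st factor then contains $s_{j+1}-s_j$ but not $s_{j+1}+s_j$. By Lemma \ref{lem:string}(1), this forces $s_{j+1}>0$, and the string does not contain $-s_{j+1}-s_j$ either. By \eqref{eq:reflect}, $j\in S$ if and only if $j+1\in S$.

Since $k\notin S$, it follows that $S$ is determined by $S\cap M$. The sets $S$ strictly increase along a chain, so $c\le|M|$.

If $m_X=1$, then $s_0>0$. The same argument shows that the least element of $M$ lies in $S$ if and only if $0$ does, that is, never. In that case $c\le|M|-1$. So in all cases $c\le|M|-m_X$, and \eqref{eq:lower} finishes the proof for real roots.

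\textbf{Step 4: imaginary roots.} By Lemma \ref{lem:string}(2), the sequences $s_j$ and $s'_j$ are nondecreasing. Let $F'\prec F$ be resonant. Let $a$ and $b$ be the first and last indices with $n_j>0$.

The factors $a$ and $b+1$ of $F'$ differ from those of $F$, so their $\alpha$-weights are positive for both components. With \eqref{eq:reflect}, this gives
\[
s_{a-1}<s_a,\qquad s_b\le0\le-s_b<s_{b+1}.
\]
Also $-s_a=s'_a\le s'_b=-s_b$, so $s_a=\dots=s_b$. Thus $b$ is the last index with $s_b\le0$, and $a$ is the first index with $s_a=s_b$. Neither depends on $F'$.

The factors $a+1,\dots,b$ have $\alpha$-weight zero, so Lemma \ref{lem:string}(2) gives $n_a=\dots=n_b$. Hence $F'$ is determined by $n_b$. The vector $n_b\alpha$ is counted by $m_{b+1}$, and therefore $c\le m_{b+1}$.

To remove the term $m_X$ from \eqref{eq:lower}, we add a factor on the left. Let $\widetilde X=X(v,w^0+w)$, with parameter $yh^{-w^0}$, and let $\widetilde F=X(0,w^0)\times F$. The sequence $s$ acquires a first term $s_{-1}=s_0-\alpha\cdot w^0$. For large $w^0$, this differs from $n(\alpha,\alpha)/2$ for all $0<n\alpha\le v$. Then $m_{\widetilde X}=0$, and \eqref{eq:lower} gives $\pol_D\Stab(\widetilde F)\ge c$.

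The indices $a\ge1$ and $b$ are unchanged. So every resonant component below $\widetilde F$ lies in $X(0,w^0)\times X$. The components outside this subvariety form a lower set and define a subsheaf $\mathcal K\subset\cV^{\preceq\widetilde F}$, with $\Ext^1(\cV_{\widetilde F},\mathcal K)=0$.

Apply the Thom isomorphism to the attracting set of $X(0,w^0)\times X$ under the scaling of $W^0$. Together with \eqref{eq:yj}, it identifies $\cV^{\preceq\widetilde F}/\mathcal K\to\cV_{\widetilde F}$ with $\cV^{\preceq F}\to\cV_F$. A lift of $\varpi^m\mathrm{id}$ for $X$ therefore gives one for $\widetilde X$. Hence $\pol_D\Stab(F)\ge\pol_D\Stab(\widetilde F)\ge c$.
\end{proof}

\section{Applications}\label{s7}

\subsection{Stable envelopes of Grassmannians}

Let $Q=A_1$ and $\theta>0$, so that $X=T^*\Gr(v,w)$ and $y=zh^v$. A fixed point of the maximal framing torus is a word $(v^1,\dots,v^w)$ in $0$ and $1$. Read $0$ as an opening parenthesis and $1$ as a closing one. Then the exact denominator of the on-shell stable envelope is
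\[
\prod_j\vartheta\big(zh^{\,v+j-2v^{\le j}}\big),
\]
where $j$ runs over the matched closing parentheses. Indeed, resonant components are obtained by reflecting complete positive excursions of the path $(s_j)$, and each such excursion ends at a matched parenthesis. Off-shell, the product runs over all closing parentheses.

The root condition already matters for $T^*\Gr(2,4)$ with $w^1=w^2=2$. The two extreme fixed components are resonant on $\{(zh^2)^2=1\}$. Of the four components of this divisor, only $\{zh^2=1\}$ is a pole.

\subsection{Stable envelopes of the instanton moduli space}

Let $Q$ be the Jordan quiver. Then $C=0$, $y=z$, and every positive integer is an imaginary root. By Theorem \ref{thm:shuffle}, $\dim\cW_{v,w}$ is the number of $w$-tuples of partitions of total size $v$.

Take $\theta<0$ and the maximal framing torus, so that $F=\prod_{j=1}^w\operatorname{Hilb}_{v^j}$. The exact denominator of the on-shell stable envelope is
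\[
\prod_{j=1}^{w-1}\prod_{n=1}^{v^j}\vartheta\big(z^nh^{jn}\big).
\]
Off-shell, the factors with $j=w$ appear as well.

Finally, let $A$ also scale the loop, and let the chamber be arbitrary. Then $F$ is a tuple of partitions and $Q^A$ is a union of quivers of type $A_\infty$. The roots occurring in $\Pi_F$ correspond to rim hooks. So Corollary \ref{cor:general} gives a denominator with exactly $v$ factors: one factor $\vartheta(z^nh^c)$ for each box, where $n$ is its hook length.

\section*{Appendix: Proof of Proposition \ref{prop:abrr}}

Write $T=\C^\times_a\times T'$, where $a=e^t$ scales $W^1$. Put $h=e^\hbar$ and $y=y_0e^{\zeta\hbar}$, with $\zeta$ general, and expand at the identity of $E_{T'}$. This replaces the elliptic cohomology of $F'$ by the completion of $H^*_{T'}(F')$.

Grade $\Hom(H^*_{T'}(F),H^*_{T'}(F'))[\hbar^{-1}]$ so that Lagrangian correspondences have degree $0$ and $\hbar$ has degree $1$. The variable $t$ is not counted in the degree.

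\textbf{Step 1: the elliptic matrix elements.} Put
\[
S_{F'}(a)=\Theta(N_{F'}^<)^{-1}\Stab(F)|_{F'}.
\]
Its homogeneous components $S^{(d)}_{F'}$ vanish for $d\ll0$. They are meromorphic functions of $a\in\C^\times$. Their poles lie in $q^\Z$, because $\C^\times_a$ acts on $N^<_{F'}$ with weight $-1$. By \eqref{eq:hom},
\begin{equation}\label{eq:qp}
S_{F'}(qa)=y_0^{-\beta}e^{-\hbar\ell_{F'}}S_{F'}(a).
\end{equation}
Here $y_0^\beta$ is lifted to $\C^\times$, and we take the lift to be $1$ when $F'$ is special.

\textbf{Step 2: comparison with cohomology.} Let $\Stab^H$ be the cohomological stable envelope of \cite{MO}, normalized to restrict to the Euler class $\mathrm{eu}(N^<)$ on the diagonal. For $F'\prec F''$, its degree condition gives an expansion
\[
S^H_{F'F''}:=\mathrm{eu}(N^<_{F'})^{-1}\Stab^H(F'')|_{F'}=\frac{\hbar\,r_{F'F''}}{t}+\cdots,
\]
in which the coefficient of $t^{-d}$ has degree $d$. The $R$-matrix $1+\hbar\mathbf r/t+\cdots$ is the ratio of the stable envelopes of the two chambers, which are triangular in opposite directions. So $r_{F'F''}$ is the matrix element of $\mathbf r$, up to a sign coming from the normalization.

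The maps $\Stab^H(F'')$ split the support filtration without any localization. Near $a=1$ we can therefore write $\Stab(F)=\sum_{F''\preceq F}\Stab^H(F'')K_{F''}$, where each $K_{F''}$ is a power series in $t$. Restricting to $F'$ gives
\begin{equation}\label{eq:K}
u_{F'}S_{F'}=K_{F'}+\sum_{F'\prec F''\preceq F}S^H_{F'F''}K_{F''}.
\end{equation}
Here $u_{F'}$ is a unit that compares trivializations and Euler classes. We normalize the trivializations so that its constant term is $1$.

\textbf{Step 3: the recursion.} Put $J_{F'}=K^{(0)}_{F'}|_{t=0}$. We prove three claims by descending induction on $F'$:
\begin{itemize}
\item $K_{F'}$ has no components of negative degree;
\item $J_{F'}=0$ unless $F'$ is special;
\item equation \eqref{eq:abrr} holds if $F'$ is special.
\end{itemize}
For $F'=F$ we have $K_F=u_F$ and $J_F=1$.

Let $F'\prec F$. By induction, the sum in \eqref{eq:K} has degree at least one. So $S_{F'}^{(d)}$ is regular at $a=1$ for $d\le0$. Likewise $S^{(1)}_{F'}$ has at most a simple pole there, with residue $\hbar\sum_{F''}r_{F'F''}J_{F''}$ in the coordinate $t$. By \eqref{eq:qp}, the components with $d\le0$ are holomorphic on all of $\C^\times$.

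Suppose $F'$ is not special. A lowest nonzero component of degree $d\le0$ would be a holomorphic section of a nontrivial line bundle of degree zero on $E$, which is impossible. So $S_{F'}$ and $K_{F'}$ have positive degree, and $J_{F'}=0$.

Suppose $F'$ is special. Let $d\le0$ be such that all components of lower degree vanish. Then $S^{(d)}_{F'}$ is elliptic and holomorphic, hence constant, and \eqref{eq:qp} gives
\[
S_{F'}^{(d+1)}(a)-S_{F'}^{(d+1)}(qa)=\hbar\,\ell_{F'}S_{F'}^{(d)}.
\]
Integrate $S_{F'}^{(d+1)}\,da/a$ over the boundary of a fundamental annulus. This shows that the residue of $S_{F'}^{(d+1)}$ at $t=0$ is $\hbar\,\ell_{F'}S_{F'}^{(d)}$.

For $d<0$ the residue vanishes, so $S_{F'}^{(d)}=0$. Thus $S_{F'}$ and $K_{F'}$ have no negative components, and $S^{(0)}_{F'}=J_{F'}$. For $d=0$, comparing the two expressions for the residue gives \eqref{eq:abrr}.

\textbf{Step 4: the poles.} Near $(1,y_0)$, each polar divisor $D'$ of $\Stab(F)$ through this point is cut out by a linear form in $\log(y/y_0)$ and $\hbar$. Under our substitution this form becomes $\hbar\,\ell_{D'}(\zeta)$. Distinct divisors give non-proportional affine functions $\ell_{D'}$.

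The sheaves $\cV_F$ and $\cV^{\preceq F}$ are locally free near this point, because the equivariant cohomology of each fixed component is free. So $\Stab(F)$ becomes holomorphic there after multiplication by these forms, each raised to the power $\pol_{D'}\Stab(F)$. After the substitution, its Taylor coefficients are polynomials in $\zeta$. Hence
\[
J_{F'}(\zeta)\prod_{D'}\ell_{D'}(\zeta)^{\pol_{D'}\Stab(F)}
\]
is a polynomial. Since $\ell_D$ is proportional to $\ell_{F'}$, the last assertion of the proposition follows.\qed

\end{document}
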